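\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Ren's theorems on the torsion of modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N>1$ and let $\psi$ be a trivial or quadratic character modulo $N$. We show that
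the numerator of $\frac1{24}\prod_{p\mid N}(p^2-1)$ annihilates the prime-to-$2N$ torsion
in the $\psi$-part of $J_0(N)$. This contains both theorems of Ren comparing the torsion
of $J_0(N)$ with its cuspidal subgroup away from $6N\prod_{p\mid N}(p^2-1)$. The proof
restricts a Fourier expansion to the indices $n\equiv1\pmod N$ and computes one constant
term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$ over $\BQ$, and let
$C_0(N)\subseteq J_0(N)(\overline{\BQ})$ be the group generated by the differences of
cusps. Ogg \cite{Ogg} conjectured, and Mazur \cite{M} proved, that $C_0(N)$ is the whole
rational torsion subgroup when $N$ is prime. The generalized Ogg conjecture is the equality
\[J_0(N)(\BQ)_{tor}=C_0(N)(\BQ)\]
for arbitrary $N$. Its $q$-primary part, for a prime $q$, has been established in the
following cases among others.

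$\bullet$ $N$ is a power of a prime $p\geq5$ and $q\nmid6p$. See Lorenzini \cite{Lo} and
Ling \cite{L}.

$\bullet$ $N$ is square-free and $q\nmid6$. See Ohta \cite{Oh}, and Ribet--Wake \cite{RW}
for another proof when $q\nmid6N$.

$\bullet$ $q\geq5$ and $q^2\nmid N$. See Yoo \cite{Y}, who computes indices of Eisenstein
ideals and studies their kernels in characteristic $q$.

$\bullet$ $N$ and $q$ are arbitrary. This is a recent result of Najman, Nie, Wei, Zhu and
Zou \cite{NNWZZ}, based on the unbounded denominators theorem. They also report a proof
announced by Laurent.

This article concerns two theorems of Ren \cite[Theorems 1.2 and 1.3]{Re1}, which preceded
the last two results. Put $\varpi(N):=\prod_{p\mid N}(p^2-1)$. The first theorem is the
following.

\begin{thm}[Ren]\label{M1}
Let $N$ be a positive integer and $q$ a prime not dividing $6N\varpi(N)$. Then
\[J_0(N)(\BQ)[q^\infty]=C_0(N)(\BQ)[q^\infty]=0.\]
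\end{thm}

For a Dirichlet character $\psi$ with $\psi^2=1$, regarded as a character of $G_\BQ$, put
\[J_0(N)(\psi):=\{P\in J_0(N)(\overline{\BQ}):\ \tau(P)=\psi(\tau)P
\text{ for all }\tau\in G_\BQ\}\]
and $C_0(N)(\psi):=C_0(N)\cap J_0(N)(\psi)$. The second theorem, refined in \cite{Re2} for
odd $D$, is the following.

\begin{thm}[Ren]\label{M2}
Let $C\mid D$ be positive square-free integers, $\psi$ a quadratic character whose
conductor divides $C$, and $q$ a prime not dividing $6D\varpi(D)$. Then
\[J_0(DC)(\psi)[q^\infty]=C_0(DC)(\psi)[q^\infty]=0.\]
\end{thm}

We include the vanishing in both statements because it is what the proofs in \cite{Re1}
establish. We obtain the two theorems together from a single bound, which holds at every
level.

\begin{thm}\label{M3}
Let $N>1$ and let $\psi$ be a Dirichlet character modulo $N$ with $\psi^2=1$. If
$P\in J_0(N)(\psi)$ has finite order $m$ prime to $2N$, then $m$ divides the numerator of
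$\varpi(N)/24$.
\end{thm}

The overall plan goes back to Mazur \cite{M} and is also that of \cite[\S5]{Re1}. A torsion
point gives a congruence between a cusp form and an Eisenstein series, and the
$\fq$-expansion principle then constrains the constant terms of that series. The obstacle is
that the Eichler--Shimura relation says nothing about the Hecke operators at the primes
dividing $N$. Ren deals with them by an induction on the level that starts from Mazur's
theorem, followed by newform theory and level raising, and he computes the constant terms of
a family of Eisenstein eigenforms at all cusps. For Theorem~\ref{M2} he also uses semistable
reduction, the orders of certain cuspidal groups and the indices of the corresponding
Eisenstein ideals.

We replace all of these steps by one operation: we keep only the Fourier coefficients of
index $n\equiv1\pmod N$. This discards the coefficients that we do not control. It removes
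the character, because $\psi(n)=1$ for these $n$. It also turns the non-holomorphic
Eisenstein series of weight two and level one into a holomorphic modular form, whose
constant term at the cusp $0$ is $\varpi(N)/24$ up to a unit of $\BZ[1/N]$. The device of
restricting to a progression and then examining another cusp is borrowed from work on
partition congruences; see Radu \cite{Ra} and Garthwaite--Jameson \cite{GJ}. Our
contribution is its use in the present problem.

The second section states the standard facts that we use. The third contains the computation
of the constant term, and the fourth deduces the theorems.

\medskip
Notations: We write $y=\mathrm{Im}(z)$ and $\fq=e^{2\pi iz}$ for $z$ in the upper half plane,
$\zeta_M=e^{2\pi i/M}$, $\sigma(n)=\sum_{d\mid n}d$, and $\mu$ for the M\"obius function. The
weight two action of $\alpha=\smat abcd\in\GL_2^+(\BR)$ on functions is
$(g|\alpha)(z)=\det(\alpha)(cz+d)^{-2}g(\alpha z)$. The spaces of weight two modular forms
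and cusp forms for a group $\Gamma$ are $M_2(\Gamma)$ and $S_2(\Gamma)$.

\section{Background material}

\textbf{2.1. Hecke operators.} Let $\BT$ be the ring generated by the Hecke operators $T_n$,
$n\geq1$, on $S_2(\Gamma_0(N))$. It acts on $J_0(N)$ by endomorphisms defined over $\BQ$. The
$T_n$ are multiplicative in $n$, and
$T_{\ell^{k+1}}=T_\ell T_{\ell^k}-\ell T_{\ell^{k-1}}$ for primes $\ell\nmid N$ and $k\geq1$.
The group $\BT$ is free of finite rank, and for every additive map $\phi:\BT\to\BZ$ the series
$\sum_{n\geq1}\phi(T_n)\fq^n$ belongs to $S_2(\Gamma_0(N))$ (see \cite[\S2]{Ri}).

\medskip
\textbf{2.2. Reduction.} Let $\ell\nmid N$ be a prime. Then $J_0(N)$ has good reduction at
$\ell$, and on the reduction we have the Eichler--Shimura relation $T_\ell=F+V$, where $F$ is
the Frobenius endomorphism and $VF=\ell$ (see \cite[\S\S8.6--8.7]{DS}).

If $K$ is a number field unramified at $\ell$ and $\fl$ is a prime of $K$ above $\ell$, then
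reduction modulo $\fl$ is injective on the points of odd order in $J_0(N)(K)$. Indeed, the
kernel of reduction has no torsion of order prime to $\ell$, and it has no torsion at all
when the ramification index is less than $\ell-1$ (see \cite[Appendix]{K2}).

\medskip
\textbf{2.3. The $\fq$-expansion principle.} Let $M\geq3$ and $g\in M_2(\Gamma(M))$. If the
Fourier coefficients of $g$ at $\infty$ lie in $\BZ[1/M,\zeta_M]$, then so do those of
$g|\gamma$ for every $\gamma\in\SL_2(\BZ)$. This is \cite[Corollary 1.6.2]{K1}, applied to the
form that equals $g$ on one geometric component of the modular curve of full level $M$ and is
zero on the others. See also \cite[VII, \S3]{DR}.

\medskip
\textbf{2.4. The Eisenstein series of level one.} The function
\[G(z):=\frac1{8\pi y}-\frac1{24}+\sum_{n\geq1}\sigma(n)\fq^n\]
satisfies $G|\gamma=G$ for all $\gamma\in\SL_2(\BZ)$ (see \cite[\S1.2]{DS}).

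\section{Eisenstein congruences on the progression $n\equiv1\pmod N$}

In this section $N>1$, and $f=\sum_{n\geq1}a_n\fq^n$ is any element of $S_2(\Gamma_0(N))$.

\begin{lem}\label{constant}
The series
\[H:=\sum_{\substack{n\geq1\\ n\equiv1\ (\mathrm{mod}\ N)}}(\sigma(n)-a_n)\,\fq^n\]
belongs to $M_2(\Gamma(N^2))$, and the constant term of $H|\smat0{-1}10$ is
\[-\frac1{24N}\prod_{p\mid N}\Bigl(1-\frac1{p^2}\Bigr).\]
\end{lem}

\begin{proof}
Put $h=G-f$ and $\alpha_j=\smat Nj0N$, so that $(h|\alpha_j)(z)=h(z+j/N)$. Orthogonality of
characters gives
\begin{equation}\label{average}
H=\frac1N\sum_{j=0}^{N-1}\zeta_N^{-j}\cdot h|\alpha_j .
\end{equation}
Here the terms $\frac1{8\pi y}-\frac1{24}$ of $G$ disappear because $\sum_j\zeta_N^{-j}=0$. In
particular $H$ is holomorphic on the upper half plane. For $\smat abcd\in\Gamma(N^2)$ we have
\[\alpha_j\begin{pmatrix}a&b\\c&d\end{pmatrix}\alpha_j^{-1}
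=\begin{pmatrix}a+jc/N&\ b+j(d-a)/N-j^2c/N^2\\ c&d-jc/N\end{pmatrix}\in\Gamma_0(N).\]
Since $h$ is invariant under $\Gamma_0(N)$, it follows that $H$ is invariant under
$\Gamma(N^2)$.

We turn to the cusps. An integral matrix $\alpha=\smat abcd$ of positive determinant can be
written as $\gamma\smat rs0t$, with $\gamma\in\SL_2(\BZ)$, $r=\gcd(a,c)$ and $rt=\det\alpha$.
As $G|\gamma=G$ and $f$ is a cusp form, we find that
\begin{equation}\label{limit}
(h|\alpha)(z)=\frac rt\cdot(G-f|\gamma)\Bigl(\frac{rz+s}t\Bigr)
\longrightarrow-\frac{\gcd(a,c)^2}{24\det\alpha}\qquad\text{as }y\to\infty .
\end{equation}
By \eqref{average} and \eqref{limit}, $H$ has a finite limit at every cusp, so
$H\in M_2(\Gamma(N^2))$. Finally $\alpha_j\smat0{-1}10=\smat j{-N}N0$, so the constant term in
question is
\[-\frac1{24N}\sum_{j=0}^{N-1}\zeta_N^{-j}\,\frac{\gcd(j,N)^2}{N^2}
=-\frac1{24N}\sum_{e\mid N}\frac{\mu(e)}{e^2}
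=-\frac1{24N}\prod_{p\mid N}\Bigl(1-\frac1{p^2}\Bigr).\]
For the first equality, group the terms by the order $e=N/\gcd(j,N)$ of $\zeta_N^{-j}$, and
recall that the primitive $e$-th roots of unity sum to $\mu(e)$.
\end{proof}

\begin{prop}\label{congruence}
Let $m$ be a positive integer prime to $N$. Suppose that $a_n\in\sigma(n)+m\BZ$ for all
$n\equiv1\pmod N$. Then $m$ divides the numerator of $\varpi(N)/24$.
\end{prop}

\begin{proof}
The form $H/m\in M_2(\Gamma(N^2))$ has integral Fourier coefficients at $\infty$. By \S2.3 and
Lemma~\ref{constant},
\[\frac{\varpi(N)}{24m\cdot N\prod_{p\mid N}p^2}\in\BZ[1/N,\zeta_{N^2}]\cap\BQ=\BZ[1/N].\]
Thus $\varpi(N)/24\in m\BZ[1/N]$, and the assertion follows because $m$ is prime to $N$.
\end{proof}

\section{Proof of Theorems~\ref{M1}, \ref{M2} and \ref{M3}}

\textbf{4.1. Proof of Theorem~\ref{M3}.} We begin with a standard consequence of \S2.2
(compare \cite[\S5]{Re1} and \cite[\S2]{Y}).

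\begin{lem}\label{hecke}
Let $P$ be as in Theorem~\ref{M3}. Then $T_nP=\psi(n)\sigma(n)P$ for all $n$ prime to $N$.
\end{lem}

\begin{proof}
Let $\ell\nmid N$ be a prime. The field $K$ cut out by $\psi$ is unramified at $\ell$, and
$P\in J_0(N)(K)$. The reduction $\overline P$ of $P$ at a prime above $\ell$ satisfies
$F\overline P=\psi(\ell)\overline P$. Since $VF=\ell$ and $\psi(\ell)=\pm1$, it also satisfies
$V\overline P=\ell\psi(\ell)\overline P$. So the point $T_\ell P-\psi(\ell)(1+\ell)P$ of
$J_0(N)(K)$ reduces to zero. It has odd order, hence is zero by \S2.2. The general case
follows because $\psi^2=1$ implies that the numbers $\psi(n)\sigma(n)$ obey the relations
recalled in \S2.1 for the $T_n$.
\end{proof}

The point $P$ has exact order $m$ in the free $\BZ/m\BZ$-module $J_0(N)[m]$, so there is a
homomorphism $\lambda:J_0(N)[m]\to\BZ/m\BZ$ with $\lambda(P)=1$. Since $\BT$ is free over
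$\BZ$, the map $T\mapsto\lambda(TP)$ lifts to an additive map $\phi:\BT\to\BZ$. By \S2.1,
\[f:=\sum_{n\geq1}\phi(T_n)\fq^n\in S_2(\Gamma_0(N)).\]
If $n\equiv1\pmod N$, then $\psi(n)=1$, and Lemma~\ref{hecke} gives
\[\phi(T_n)\equiv\lambda(T_nP)\equiv\sigma(n)\pmod m.\]
Proposition~\ref{congruence} now shows that $m$ divides the numerator of $\varpi(N)/24$. \qed

\medskip
\textbf{4.2. Proof of Theorems~\ref{M1} and \ref{M2}.} For Theorem~\ref{M1}, let $\psi$ be
trivial, so that $J_0(N)(\psi)=J_0(N)(\BQ)$. For Theorem~\ref{M2}, put $N=DC$. Then $\psi$ can
be regarded as a character modulo $N$, and $N$ has the same prime divisors as $D$. In both
cases $q\nmid6N\varpi(N)$, and we may assume $N>1$ because $J_0(1)=0$. By Theorem~\ref{M3}, a
point of order $q$ in $J_0(N)(\psi)$ would force $q\mid\varpi(N)$. Hence
$J_0(N)(\psi)[q^\infty]$ is zero, and so is its subgroup $C_0(N)(\psi)[q^\infty]$. \qed

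\begin{remark}
Suppose that $p^2\mid N$ for every prime $p\mid N$. Then \cite[\S3]{Y} exhibits a rational
cuspidal class whose order agrees with the numerator of $\varpi(N)/24$ away from $2N$. So at
these levels the bound of Theorem~\ref{M3} is best possible for $\psi=1$.
\end{remark}

\end{document}
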